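\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\def\P{{\mathbb P}}
\def\O{{\cal O}}
\def\hgt{{\rm ht}}
\def\mumax{\mu_{\rm max}}
\def\mumin{\mu_{\rm min}}
\def\Ideg{{\rm Ideg}}
\let\lra\longrightarrow
\let\mf\mathfrak

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\rem{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}
\def\proof{\paragraph{Proof}}

\begin{document}

\title{Heights of representations and the instability of associated bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coiai and Holla showed that the vector bundles associated to semistable
principal $G$-bundles by a fixed representation have uniformly bounded
instability. We give a short proof of this theorem which uses neither
instability parabolics nor Harder-Narasimhan reductions of principal
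bundles. The bound obtained is explicit and linear in the height of the
representation, and it is attained in every positive characteristic.
\bigskip

{\it Mathematics subject classification 14J60, 14L24}
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$, a connected reductive group $G$
over $k$, and a smooth projective variety $X$ over $k$ polarized by $H$.
This paper concerns the slopes of the vector bundles that can be built
from a semistable $G$-bundle.

An open subset of $X$ is big if it contains all points of codimension one,
and bundles and reductions defined over big open subsets are called
rational. Semistability of a rational $G$-bundle $E$ means that no rational
reduction to a parabolic subgroup $P$ associates a line bundle of positive
degree to a dominant character of $P$.

Suppose that the connected center $Z^0(G)$ acts by scalars in the
representation $\rho:G\to{\rm GL}(V)$, and that $E$ is semistable.
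Ramanan and Ramanathan \cite{RR} proved that the associated bundle $E(V)$
is semistable in characteristic zero. Ilangovan, Mehta and Parameswaran
\cite{IMP} proved the same when the characteristic exceeds the height
$$
\hgt(V)=\max\Big\{\sum_{\beta>0}\langle\lambda,\beta^\vee\rangle\ :\
\lambda\mbox{ is a weight of }V\Big\},
$$
where $\beta$ runs over the positive roots. In small characteristic $E(V)$
may be unstable. The main theorem of Coiai and Holla
\cite[Theorem 1.1]{CH} bounds $\mumax(E(V))-\mumin(E(V))$ by a constant
depending only on $X$ and $\rho$. We prove it in the following explicit
form. Put
$$
\kappa=\frac{\max\{0,\ \mumax(\Omega_X)\}}{p}
$$
in characteristic $p>0$, and $\kappa=0$ in characteristic zero.

\begin{theorem}\label{main}
If $Z^0(G)$ acts on the representation $V$ by scalars, then every
semistable rational $G$-bundle $E$ over $X$ satisfies
$$
\mumax(E(V))-\mumin(E(V))\ \le\ \hgt(V)\,\kappa .
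$$
\end{theorem}

The proof in \cite{CH} builds on Kempf's instability parabolic and its
refinement in \cite{RR}. It bounds the inseparability of the field of
definition of this parabolic uniformly, a step later made effective by
Gurjar and Mehta \cite{GM}. It then runs an induction on the semisimple
rank, through the Levi quotients of Harder-Narasimhan reductions.
Langer \cite[Theorem 8.4]{La2} gave another proof, which is effective. He
uses Behrend's complementary polyhedra to show that some Frobenius
pull-back has a canonical reduction with strongly semistable Levi bundle,
estimates this reduction, and applies the theorem of \cite{RR} on strongly
semistable bundles. A recent account of these methods for sheaves is
\cite{JLR}.

We use none of these results. The argument is about a single finite
number $\delta(E)$. It is the supremum of the ratios degree/height over the
line bundles attached to parabolic reductions of all the Frobenius
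pull-backs of $E$, with degrees suitably normalized. There are two steps.

First, $\mumax(E(W))\le\delta(E)\,\hgt(W)$ for every representation $W$ of
$G/Z^0(G)$ (Proposition \ref{slope}). The reason is that a covariant of
least height per degree sends a line in $E(W)$ to a flag variety. The
resulting reduction exists only after some Frobenius pull-back, but we do
not need to know which one.

Second, $\delta(E)$ bounds itself (Proposition \ref{key}). A reduction to
a maximal parabolic is a line in the bundle associated to a highest weight
module $W$, of height $h$ say. If the reduction does not descend under
Frobenius, the Wronskian maps the square of this line non-trivially to the
bundle associated to $\Lambda^2W$, tensored with $\Omega_X$. Now
$\Lambda^2W$ has height at most $2h-2$. For semistable $E$, the first step
and passage to the supremum give
$2h\,\delta(E)\le(2h-2)\,\delta(E)+\kappa$, that is, $2\delta(E)\le\kappa$.

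The same two steps give the estimate \cite[Theorem 1.2]{CH} for the
instability degree of Frobenius pull-backs (see Section 2 for the
notation).

\begin{theorem}\label{frob}
Let $k$ have characteristic $p>0$, and put
$N(G)=\frac12\sum_{\beta>0}\hgt(\beta)$. Then every rational $G$-bundle
$E$ satisfies, for all $n\ge0$,
$$
\Ideg((F^n)^*E)\ \ge\ p^n\,N(G)\,\big(\Ideg(E)-\kappa\big).
$$
\end{theorem}

Beyond the basic theory of reductive groups, the one result we quote is the
finite generation of the invariants of a maximal unipotent subgroup
(Theorem \ref{fg}). Several ideas are borrowed. Mapping an unstable vector
equivariantly to a cone of highest weight vectors is Bogomolov's method in
characteristic zero (\cite{Bo}, see also \cite{BP}). Our choice of
covariant is suggested by Brion's description of the moment polytope
\cite{Br} and by the filtration by height of Grosshans \cite{Gr}. The use
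of the canonical connection to control Frobenius pull-backs is standard
\cite{SB,Sun,La1}. For vector bundles, close relatives of Proposition
\ref{key} are \cite[Corollary 6.2]{La1} and, on curves, the maximality of
the oper polygon \cite{JP}. The contribution of this paper is the
combination of the two steps above through the number $\delta(E)$.

\section{Notations and elementary facts}

\begin{center}
\textbf{Weights and heights}
\end{center}

Choose a maximal torus $T$ and a Borel subgroup $B=TU$, with unipotent
radical $U$. The roots of $U$ are the positive ones, and $\Delta$ is the
set of simple roots. Parabolic subgroups are reduced and contain $B$. We
write $\P(V)$ for the space of lines in $V$.

The \textbf{height} of a character $\lambda$ of $T$ is
$\hgt(\lambda)=\sum_{\beta>0}\langle\lambda,\beta^\vee\rangle$. It is
additive in $\lambda$ and equals $2$ on each simple root. The height of a
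non-zero finite dimensional $G$-module is the largest height of its
weights. The longest element of the Weyl group permutes the weights and
changes the sign of $\hgt$, so $\hgt(V^*)=\hgt(V)$. Hence
\begin{equation}\label{heights}
\hgt(V\otimes V^*)=2\,\hgt(V),\qquad \hgt(\Lambda^rV)\le r\,\hgt(V).
\end{equation}
We need the following basic fact \cite[31.2]{Hu}.

\begin{lemma}\label{hw}
Let the $G$-module $M$ be generated by a $B$-eigenvector $f$ of weight
$\nu$. Then $\langle\nu,\alpha^\vee\rangle\ge0$ for $\alpha\in\Delta$, and
the $\nu$-weight space is $kf$. Every other weight is obtained from $\nu$
by subtracting simple roots, and so has height at most $\hgt(\nu)-2$.
\end{lemma}

For $\alpha\in\Delta$ let $Q_\alpha$ be the corresponding maximal
parabolic. Fix a positive multiple $\omega_\alpha$ of the fundamental
weight which is a character of $Q_\alpha$, trivial on $Z^0(G)$, and which
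is large enough for the corresponding ample line bundle on $G/Q_\alpha$ to
be very ample. The dual $V_\alpha$ of its space of sections is the Weyl
module of highest weight $\omega_\alpha$ \cite[II.2.13, II.4.6]{Ja}. Thus
$V_\alpha$ is generated by a $B$-eigenvector of weight $\omega_\alpha$, and
the orbit map of its line is a closed immersion
$$
G/Q_\alpha\hookrightarrow\P(V_\alpha).
$$
The group $Z^0(G)$ acts trivially on $V_\alpha$. Put
$h_\alpha=\hgt(\omega_\alpha)>0$. By Lemma \ref{hw},
\begin{equation}\label{wedge}
\hgt(\Lambda^2V_\alpha)\le2h_\alpha-2 .
\end{equation}

A character of a parabolic $P$ is \textbf{dominant} if it is trivial on
$Z^0(G)$ and non-negative on the simple coroots. It is then a non-negative
rational combination of those $\omega_\alpha$ for which
$P\subset Q_\alpha$.

\begin{center}
\textbf{Rational bundles and reductions}
\end{center}

Degrees are taken with respect to $H$. For a rational vector bundle,
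$\mumax$ is the largest slope of a non-zero rational subbundle, and
$\mumin$ is the smallest slope of a non-zero rational quotient bundle. In
particular $\mumin({\cal V})=-\mumax({\cal V}^*)$, and a non-zero map
${\cal V}\to{\cal W}$ forces $\mumin({\cal V})\le\mumax({\cal W})$.

Let $K=k(X)$ and let $E$ be a rational $G$-bundle. As $G/P$ is projective,
rational reductions $\sigma$ of $E$ to $P$ are the same as $K$-points of
the generic fiber of $E(G/P)$. We write $L_\sigma(\lambda)$ for the line
bundle that $\sigma$ associates to a character $\lambda$ of $P$. If $P$
acts through $\lambda$ on a line in a $G$-module $W$, then
$L_\sigma(\lambda)$ is a line subbundle of $E(W)$. The bundle $E$ is
\textbf{semistable} if $\deg L_\sigma(\lambda)\le0$ for all $P$, all
$\sigma$ and all dominant $\lambda$.

Let $T_\sigma$ be the bundle that $\sigma$ associates to
${\rm Lie}(G)/{\rm Lie}(P)$. The \textbf{instability degree} $\Ideg(E)$ is
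the infimum of $\deg T_\sigma$ over all $P$ and $\sigma$. We allow $P=G$,
so that $\Ideg(E)\le0$. This notion plays no role in Theorem \ref{main}.

\begin{center}
\textbf{Frobenius pull-backs and the number $\delta$}
\end{center}

In characteristic $p>0$ let $F$ be the absolute Frobenius of $X$. In
characteristic zero we set $p=1$ and $F={\rm id}$. Let $X_n$ be the scheme
$X$, with the $k$-structure for which $F^n:X_n\to X$ is a $k$-morphism. Its
function field, as an extension of $K$, is $K_n=K^{1/p^n}$. Since $k$ is
perfect, $X_n$ is a smooth projective variety with the same cotangent sheaf
and the same degree function as $X$. Pull-back by $F^n$ multiplies degrees
by $p^n$. We put $E_n=(F^n)^*E$, a rational $G$-bundle over $X_n$.

\begin{definition}
For a rational reduction $\sigma$ of $E_n$ to $Q_\alpha$ put
$$
s(\sigma)=\frac{\deg L_\sigma(\omega_\alpha)}{p^n\,h_\alpha}.
$$
Let $\delta(E)$ be the supremum of $0$ and of the numbers $s(\sigma)$, for
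all $n\ge0$, all $\alpha\in\Delta$ and all $\sigma$. Let $\delta_0(E)$ be
the same supremum with $n=0$ only.
\end{definition}

Note that $s(F^*\sigma)=s(\sigma)$, that $\delta(E_n)\le p^n\delta(E)$, and
that $\delta_0(E)=0$ when $E$ is semistable.

\begin{lemma}\label{delta}
The number $\delta(E)$ is finite. For every rational reduction $\tau$ of
$E_n$ to a parabolic $P$ and every dominant character $\lambda$ of $P$,
$$
\deg L_\tau(\lambda)\le p^n\,\delta(E)\,\hgt(\lambda).
$$
\end{lemma}
\proof
Choose $b$ such that all the bundles $E(V_\alpha)^*(bH)$ are globally
generated on the domain of $E$. Then $E(V_\alpha)$ is a subbundle of a
finite sum of copies of $\O(bH)$, and $E_n(V_\alpha)$ is a subbundle of a
sum of copies of $\O(p^nbH)$. Its line subbundles
$L_\sigma(\omega_\alpha)$ therefore have degree at most $p^nb\deg\O(H)$,
which proves finiteness.

If $P\subset Q_\alpha$ and $\lambda=\omega_\alpha$, the inequality is the
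definition of $\delta(E)$, applied to the reduction to $Q_\alpha$ induced
by $\tau$. Both sides are linear in $\lambda$, so it holds for all dominant
$\lambda$. $\hfill\square$

\section{A result on covariants}

This section involves no bundles and takes place over the algebraically
closed field $k$. We recall a classical theorem, due to Had\v{z}iev in
characteristic zero and to Grosshans in general \cite[Theorem 9.4]{Gr}.

\begin{theorem}\label{fg}
If $G$ acts rationally by automorphisms on a finitely generated commutative
$k$-algebra $R$, then the algebra $R^U$ is finitely generated.
\end{theorem}

This is the usual finite generation of $G$-invariants (Hilbert, Nagata,
Haboush), combined with the isomorphism $R^U\cong(R\otimes k[G/U])^G$ and
the finite generation of $k[G/U]$.

\begin{proposition}\label{covariant}
Let $W$ be a finite dimensional $G$-module. Let $Z\subset\P(W)$ be an
irreducible closed $G$-stable subvariety, with homogeneous coordinate ring
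$R=\bigoplus R_d$. Then there are an integer $m\ge1$ and a non-zero
$G$-submodule $M\subset R_m$ such that the closure $Y$ of the image of the
rational map $Z\dashrightarrow\P(M^*)$ is a single $G$-orbit.
\end{proposition}
\proof
By Theorem \ref{fg}, $R^U$ is generated by finitely many homogeneous
$B$-eigenvectors of positive degree. There is at least one, because
$R_1^U\ne0$. Among them choose $f$, of degree $m$ and weight $\nu$, for
which $\hgt(\nu)/m$ is smallest. A homogeneous $B$-eigenvector is a linear
combination of monomials in the generators having its degree and its
weight. Hence every $B$-eigenvector in $R_{jm}$ has a weight of height at
least $j\,\hgt(\nu)$.

Let $M$ be the $G$-module generated by $f$. The homogeneous coordinate
ring of $Y$ is $S=\bigoplus S_j$, where $S_j\subset R_{jm}$ is spanned by
the products of $j$ elements of $M$. By Lemma \ref{hw}, $S_j$ is spanned by
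$f^j$ and by weight vectors of height less than $j\,\hgt(\nu)$. So the only
$B$-eigenvectors in $S_j$ are the multiples of $f^j$.

Let $Y'\subset Y$ be a closed orbit and let $I\subset S$ be its ideal. If
$Y'\ne Y$, then some $I_j$ with $j\ge1$ is a non-zero $G$-module. It
contains a $B$-eigenvector, hence it contains $f^j$. Then $f$ vanishes on
$Y'$, and so do its translates, which span $M$. This is impossible for a
non-empty subset of $\P(M^*)$. $\hfill\square$

\section{Slopes of associated bundles}

We now show that $\delta(E)$ controls all the associated bundles. No
semistability is assumed.

\begin{proposition}\label{slope}
Let $E$ be a rational $G$-bundle, and let $W$ be a non-zero finite
dimensional $G$-module on which $Z^0(G)$ acts trivially. Then for all
$n\ge0$
$$
\mumax(E_n(W))\le p^n\,\delta(E)\,\hgt(W).
$$
\end{proposition}
\proof
Since $\delta(E_n)\le p^n\delta(E)$, we may replace $(X,E)$ by $(X_n,E_n)$
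and assume $n=0$. The determinant of a rank $r$ subbundle of $E(W)$ is a
line subbundle of $E(\Lambda^rW)$. By (\ref{heights}) it is therefore
enough to prove, for every $W$ as in the statement, that each rational line
subbundle $L\subset E(W)$ has degree at most $\delta(E)\,\hgt(W)$.

Restrict $E$ to the domain of $L$. Then $L$ corresponds to a morphism
$u:E\to\P(W)$ from the total space, with $u(eg)=g^{-1}u(e)$. As $G$ is
connected, $E$ is irreducible. So the closure $Z$ of the image of $u$ is
irreducible and $G$-stable. Take $m$, $M$ and $Y$ as in Proposition
\ref{covariant}. Evaluation of the forms in $M$ is a non-zero equivariant
map $\O_Z(-m)\to M^*\otimes\O_Z$. Its pull-back by the dominant morphism
$u:E\to Z$ descends to a non-zero map
$$
\phi:L^{m}\lra E(M^*).
$$
At the generic point of $X$ the image of $\phi$ is a line, which is a
$K$-point $y$ of $E(Y)\subset E(\P(M^*))$.

By Borel's fixed point theorem, $Y$ is the orbit of a $B$-stable line
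$\ell\subset M^*$. Let $P$ be the reduced stabilizer of $\ell$ (possibly
$P=G$), and let $\lambda$ be the character of $P$ on $\ell$. Since $M$ is a
subquotient of ${\rm Sym}^m(W^*)$, the weight $\lambda$ is a sum of $m$
weights of $W$. Hence it is trivial on $Z^0(G)$ and
$\hgt(\lambda)\le m\,\hgt(W)$. It is dominant by Lemma \ref{hw}.

The orbit map $G/P\to Y$ is a bijective morphism of projective varieties
over $k$. It is thus finite, surjective and radicial, and the same holds
for $E(G/P)\to E(Y)$. So $y$ lifts to a point of $E(G/P)$ over a finite
purely inseparable extension of $K$, hence over $K_t$ for some $t$. This
lift is a rational reduction $\tau$ of $E_t$ to $P$, and the line subbundle
$L_\tau(\lambda)\subset E_t(M^*)$ has generic fiber $y\otimes_KK_t$.
Therefore the non-zero map $(F^t)^*\phi$ factors through
$L_\tau(\lambda)$ over a big open set. By Lemma \ref{delta},
$$
p^t\,m\deg L\ \le\ \deg L_\tau(\lambda)\ \le\ p^t\,\delta(E)\,\hgt(\lambda)
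\ \le\ p^t\,m\,\delta(E)\,\hgt(W).
$$
Dividing by $p^tm$ finishes the proof. $\hfill\square$

\section{The proofs of the two Theorems}

Both theorems follow from the next estimate.

\begin{proposition}\label{key}
Every rational $G$-bundle $E$ satisfies
$\delta(E)\le\max\{\delta_0(E),\,\kappa/2\}$.
\end{proposition}
\proof
In characteristic zero $\delta(E)=\delta_0(E)$, so we assume that the
characteristic is positive. Write $\delta=\delta(E)$. Let $\sigma$ be a
rational reduction of $E_n$ to $Q_\alpha$, with $n\ge1$, which is not the
pull-back of a rational reduction of $E_{n-1}$. We claim that
\begin{equation}\label{gain}
s(\sigma)\ \le\ \delta-\frac{\delta-\kappa/2}{h_\alpha}.
\end{equation}

Put $L=L_\sigma(\omega_\alpha)\subset E_n(V_\alpha)$. The bundle
$E_n(V_\alpha)=F^*(E_{n-1}(V_\alpha))$ has a canonical connection $\nabla$,
for which the pulled back sections are horizontal. Consider the Wronskian
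$$
w:L^2\lra E_n(\Lambda^2V_\alpha)\otimes\Omega_X,\qquad
v\otimes v'\longmapsto v\wedge\nabla v' .
$$
It is $\O$-linear, because $v\wedge v'=0$ for local sections $v,v'$ of $L$.

We check that $w\ne0$. Take a $K_{n-1}$-basis $(e_i)$ of the generic fiber
of $E_{n-1}(V_\alpha)$, numbered so that the generic fiber of $L$ is
spanned by a vector $v=e_1+\sum_{i>1}a_ie_i$ with $a_i\in K_n$. The
coefficient of $e_1\wedge e_i$ in $v\wedge\nabla v$ is $da_i$. If $w=0$,
then all the $a_i$ lie in $\ker d=K_n^p=K_{n-1}$. So the point of
$E(\P(V_\alpha))$ defined by $\sigma$ is $K_{n-1}$-rational. Since
$E(G/Q_\alpha)$ is a closed subscheme of $E(\P(V_\alpha))$, the point
$\sigma$ itself is $K_{n-1}$-rational, contrary to our assumption.

Thus $w$ gives a non-zero map
$\Omega_X^*\otimes L^2\to E_n(\Lambda^2V_\alpha)$. By Proposition
\ref{slope} and (\ref{wedge}),
$$
2\deg L-\mumax(\Omega_X)\ \le\ \mumax(E_n(\Lambda^2V_\alpha))
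\ \le\ p^n\,\delta\,(2h_\alpha-2).
$$
As $n\ge1$ we have $\mumax(\Omega_X)\le p^n\kappa$. Division by
$2p^nh_\alpha$ now gives (\ref{gain}).

Every reduction of a Frobenius pull-back of $E$ to $Q_\alpha$ is an
iterated pull-back, either of a reduction of $E$ or of a reduction to which
(\ref{gain}) applies. Pull-back does not change $s$. Taking the supremum,
we get
$$
\delta\ \le\ \max\Big(\{\delta_0(E)\}\cup
\Big\{\delta-\frac{\delta-\kappa/2}{h_\alpha}\ :\ \alpha\in\Delta\Big\}\Big).
$$
Since $\delta$ is finite by Lemma \ref{delta}, either
$\delta\le\delta_0(E)$ or $\delta\le\kappa/2$. $\hfill\square$

\begin{center}
{\bf Proof of Theorem \ref{main}}
\end{center}

Choose rational subbundles ${\cal A}\subset E(V)$ and
${\cal B}\subset E(V)^*$ of maximal slope. Then ${\cal A}\otimes{\cal B}$
is a subbundle of $E(V\otimes V^*)$ of slope
$\mumax(E(V))-\mumin(E(V))$. The group $Z^0(G)$ acts trivially on
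$V\otimes V^*$. By Proposition \ref{slope} and (\ref{heights}), this slope
is at most $2\,\delta(E)\,\hgt(V)$. Since $E$ is semistable we have
$\delta_0(E)=0$, so $2\delta(E)\le\kappa$ by Proposition \ref{key}.
$\hfill\square$

\begin{center}
{\bf Proof of Theorem \ref{frob}}
\end{center}

For a parabolic $P$ let $\chi_P$ be the sum of the roots of its unipotent
radical. It is a dominant character of $P$ of height at most $2N(G)$, and
$\deg T_\sigma=-\deg L_\sigma(\chi_P)$ for every reduction $\sigma$ to $P$.
Lemma \ref{delta} therefore gives
\begin{equation}\label{ideg1}
-\Ideg(E_n)\le 2\,p^n\,N(G)\,\delta(E).
\end{equation}
For $P=Q_\alpha$ the character $\chi_P$ is a positive multiple of
$\omega_\alpha$, and its height is at least $2$. So a reduction $\sigma$ of
$E$ to $Q_\alpha$ has
$s(\sigma)=-\deg T_\sigma/\hgt(\chi_P)\le-\Ideg(E)/2$. Thus
$2\delta_0(E)\le-\Ideg(E)$, and Proposition \ref{key} yields
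\begin{equation}\label{ideg2}
2\,\delta(E)\le\kappa-\Ideg(E).
\end{equation}
The theorem follows from (\ref{ideg1}) and (\ref{ideg2}). $\hfill\square$

\rem The extension to other target groups noted at the end of
\cite[Section 5]{CH} also follows. Let $\rho:G\to G'$ be a homomorphism to
a non-trivial connected reductive group, with $\rho(Z^0(G))$ central, and
regard ${\mf g}'={\rm Lie}(G')$ as a $G$-module. For a parabolic reduction
$\sigma$ of $\rho_*E$, the bundle $T_\sigma^*$ is a subbundle of
$E({\mf g}'^*)$. Hence Proposition \ref{slope} and (\ref{ideg2}), which
holds in any characteristic, give
$$
\Ideg(\rho_*E)\ \ge\ \frac12\,\dim(G')\,\hgt({\mf g}')\,
\big(\Ideg(E)-\kappa\big).
$$

\rem Equality occurs in Theorem \ref{main} in every characteristic $p>0$.
Let $X$ be a curve of genus $g\ge2$ and let $L$ be a line bundle on it. The
rank $p$ bundle $F_*L$ is stable \cite{LP}, and the Harder-Narasimhan
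quotients of $F^*F_*L$ are the line bundles $L\otimes\Omega_X^{\otimes i}$
with $0\le i<p$ \cite{JRXY}. Let $E$ be the frame bundle of $F_*L$, and let
${\rm GL}_p$ act on $V=k^p$ through $(g_{ij})\mapsto(g_{ij}^p)$. Then
$E(V)=F^*F_*L$ and $\hgt(V)=p(p-1)$, so both sides of the inequality equal
$(p-1)(2g-2)$.

\end{document}
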